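# Model-Independent QED Radiative Corrections to Electroproduction of η-Mesons on Protons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leptonic radiative correction to $ep\to e'p\,\eta$ with an undetected meson is obtained in a form that requires no hadronic model. Each event is projected onto a Born configuration by sharing its inelasticity equally between the incoming and the outgoing electron. The fully differential cross section then equals a universal radiator times the Born cross section at that one point. This holds for the complete $\mathcal O(\alpha)$ correction and for the leading logarithms to all orders, up to a remainder suppressed by the square of the beam energy. At $\mathcal O(\alpha)$ the remainder is given explicitly and bounded. For events binned in the projected variables, the cross-section factor $\delta$ and the asymmetry ratio $R_A$ follow in closed form. At a beam energy of 6.535 GeV and $W=1.66$ GeV the formulas give $\delta=0.84$–$0.86$ and $R_A=1.001$, where the conventional binning gives model-dependent values reaching $1.76$ and $0.67$. For the conventional binning we obtain a resummed one-dimensional integral and the threshold limit of $R_A$.

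## I. Introduction

Electroproduction of $\eta$ mesons selects nucleon resonances of isospin 1/2, and its beam-spin asymmetry $A_{LU}$ is sensitive to their relative phases. The cross section changes rapidly between threshold and 1.7 GeV. Bremsstrahlung therefore moves many events from the $S_{11}(1535)$ peak into less populated bins, and the radiative correction (RC) depends on the amplitudes that the experiment is meant to measure.

The standard treatment is the EXCLURAD formalism of Afanasev, Akushevich, Burkert, and Joo [1]. Illari *et al.* [2] recently applied it to the $\eta$ channel with EtaMAID-2023 amplitudes. Near $W=1.66$ GeV they find that the cross section is enhanced by up to 76% and the asymmetry is suppressed by up to 33%. They leave the model uncertainty of these numbers open, and they note that the model gives the opposite sign for $A_{LU}$ from the data. Their calculation includes one hard photon, and only its factorized part is exponentiated.

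Related calculations treat the exclusive radiative tail in semi-inclusive scattering at lowest order [3] and with electron structure functions [4–6]. They too need hadronic amplitudes at shifted kinematics. In inclusive scattering it has long been known that the size of the RC depends on the choice of variables [7,8], and kinematic fits can recover a photon lost along the beam [9]. Born-projected leptons serve a similar purpose in Drell–Yan production [10]. We adopt this general idea. The difficulty here is that only one constraint is available, the meson mass, and it cannot tell which electron radiated.

We show that this information is not needed. The errors made for initial- and final-state radiation are small and opposite if the event is assigned to the point halfway between the two hypotheses. The new results are:

1. A factorization of the fully differential cross section, Eq. (23), with an explicit bound on its $\mathcal O(\alpha)$ remainder that includes photons at all angles.
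2. Closed, model-independent expressions for $\delta$ and $R_A$, Eqs. (26) and (27). They use the same detected particles and the same cut as Ref. [2].
3. A resummed single integral for the observables of Ref. [2], Eq. (28), and their threshold limit, Eq. (30).

As in Ref. [2], we consider one-photon exchange and radiation from the electron line. Radiation from hadrons, two-photon exchange, real pair emission, and detector effects are not included.

## II. Kinematics, observables, and conventions

The reaction is $e(k_1)+p(p)\to e(k_2)+p(p')+\eta+\text{photons}$, with $k_2$ and $p'$ measured. Let $q=k_1-k_2$, $Q^2=-q^2$, $W^2=(p+q)^2$, and $S=2k_1\cdot p$. The missing momentum is $\Lambda=q+p-p'$, its mass is $M_X$, and the inelasticity is $v=M_X^2-m_\eta^2$. Events are accepted for $v<v_{\rm cut}$. We define

$$
a=2k_1\cdot\Lambda,\qquad b=2k_2\cdot\Lambda,\qquad s=\frac{Q^2M_X^2}{ab},\qquad L=\ln\frac{Q^2}{m_e^2},\qquad \beta=\frac{2\alpha}{\pi}(L-1).
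\tag{1}
$$

In the rest frame of $\Lambda$ the electrons have energies $a/2M_X$ and $b/2M_X$. Their directions $\mathbf n_1,\mathbf n_2$ satisfy $|\mathbf n_1-\mathbf n_2|=2\sqrt s$. Terms that vanish with $m_e$ are dropped throughout.

Consider a Born process with electron momenta $xk_1$ and $yk_2$ and the measured $p'$. Put $\lambda_1=(1-x)a$ and $\lambda_2=(y-1)b$. The meson momentum is $\Lambda-\lambda_1k_1/a-\lambda_2k_2/b$, and it is on shell when

$$
\lambda_1+\lambda_2-\frac{s\,\lambda_1\lambda_2}{M_X^2}=v .
\tag{2}
$$

We label these configurations by $u=(\lambda_1-\lambda_2)/v\in[-1,1]$. The end $u=1$ describes a photon along $k_1$, and $u=-1$ a photon along $k_2$. The **projected point** is $u=0$:

$$
\bar x=1-\frac{\lambda}{a},\qquad \bar y=1+\frac{\lambda}{b},\qquad \lambda=\frac{v}{1+r},\qquad r=\sqrt{1-\frac{sv}{M_X^2}} .
\tag{3}
$$

It exists for every event. Indeed $s\le1$ and $v<M_X^2$, so $r$ is real. Also $a-v=m_\eta^2-(\Lambda-k_1)^2>0$, because $\Lambda-k_1=p-p'-k_2$ is spacelike.

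The **projected variables** $(\bar Q^2,\bar W,\bar\theta^*,\bar\phi^*)$ are the usual Born variables computed from $\bar xk_1$, $\bar yk_2$, $p$, and $p'$. In particular, $\bar Q^2=\bar x\bar yQ^2$ and $\bar W^2=(p+\bar xk_1-\bar yk_2)^2$. The conventional variables are computed with $x=y=1$.

For either binning, $\delta$ and $\delta_{\rm pol}$ are the ratios of observed to Born cross sections for the parts even and odd in the beam helicity $h$. The asymmetry ratio is $R_A=A_{LU}^{\rm RC}/A_{LU}^{\rm Born}=\delta_{\rm pol}/\delta$.

Orders in $1/E$ refer to large beam energy $E$ at fixed $Q^2$, $W$, $v$, and angles, with $L$ counted separately. In the $\Lambda$ frame, $k_1$ and $k_2$ are $\mathcal O(E)$, while $q$, $p$, and $p'$ are $\mathcal O(1)$. Since $a-b=2q\cdot\Lambda$,

$$
v/a=\mathcal O(E^{-1}),\qquad \ln(a/b)=\mathcal O(E^{-1}),\qquad s=\mathcal O(E^{-2}).
\tag{4}
$$

## III. Hadronic amplitudes

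Let $\tilde q$ be the momentum absorbed by the hadrons, and $\tilde Q^2=-\tilde q^{\,2}$. We write $H^{\mu\nu}$ for the hadronic tensor multiplied by $e^4/(\tilde Q^4|1-\Pi(\tilde Q^2)|^2)$. Vacuum polarization is thus included at the true virtuality, and "Born" below includes this factor.

At fixed $p$ and $p'$, $H^{\mu\nu}$ is a function of the meson three-momentum. We use three properties:

- It is conserved: $\tilde q_\mu H^{\mu\nu}=H^{\nu\mu}\tilde q_\mu=0$.
- It is bounded on the compact region reached by radiation. The photon pole is not reached there, since $q$ is spacelike and $(p+\tilde q)^2>m_p^2$.
- It is twice continuously differentiable in a neighborhood of the projected point.

The last property fails only when the projected point lies on a threshold cusp, and it is needed only for the estimates of remainders. No multipole truncation is made. The photon energy is not assumed to be small compared with the resonance widths.

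## IV. Factorization at the projected point

### A. Born cross section

We define the density $\rho$ by

$$
d\sigma=\frac{\rho}{2S(2\pi)^5}\,\frac{d^3k_2}{2k_2^0}\,\frac{d^3p'}{2p'^0}.
\tag{5}
$$

At Born level $\rho=\delta(v)\,T(k_1,k_2)$, where $T$ is the squared amplitude. For null momenta with $\ell_1-\ell_2=\tilde q$, current conservation gives

$$
T(\ell_1,\ell_2)=U(\ell_1)+\tilde Q^2H_0+hV(\ell_1),
\tag{6}
$$

$$
U(\ell)=4\ell_\mu\ell_\nu H^{\mu\nu},\qquad H_0=-g_{\mu\nu}H^{\mu\nu},\qquad V(\ell)=-2i\epsilon_{\mu\nu\alpha\beta}H^{\mu\nu}\ell^\alpha\tilde q^{\,\beta}.
$$

Here $\ell_1$ may be replaced by $\ell_2$ in $U$ and $V$. The helicity-even part of $T$ is $\mathcal O(E^2)$, and the odd part $T^{\rm odd}=hV$ is $\mathcal O(E)$. All relative orders below refer to these sizes and hold for each part separately.

Let $T(u)$ be the value of $T$ on the family (2), with $T_\pm=T(\pm1)$ and $\bar T=T(0)$. On this family, in the $\Lambda$ frame,

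$$
q-\tilde q=\frac{\lambda_1+\lambda_2}{2}\Big(\frac{k_1}{a}+\frac{k_2}{b}\Big)+\frac{uv}{4M_X}\,(0,\mathbf n_1-\mathbf n_2).
\tag{7}
$$

By Eq. (2), the first two $u$-derivatives of $\lambda_1+\lambda_2$ are $\mathcal O(sv^2)$. Hence the first derivatives of $\tilde q$ and $x$ are $\mathcal O(v/E)$, and their second derivatives are $\mathcal O(v^2/E^2)$. Equation (6) then gives the relative orders

$$
T'(u)=\mathcal O(v/E),\qquad T''(u)=\mathcal O(v^2/E^2).
\tag{8}
$$

The distance between the true and the *conventional* point, given by the first term of Eq. (7), does not decrease with $E$.

### B. Radiative correction formalism

Let $k$ be the photon momentum and $\kappa_i=2k\cdot k_i$, so that $\tilde Q^2=Q^2+\kappa_1-\kappa_2$. For a massless electron, the radiative tensor is a sum of two Born tensors [11]. We recall the short derivation.

Write the Born amplitude as $\langle k_2|\hat J|k_1]$, where $\hat J=\gamma_\mu J^\mu$ and $J$ includes the photon propagator. Choose $k_2$ as the reference momentum for one photon helicity and $k_1$ for the other. One diagram survives in each case, and

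$$
|\mathcal M|^2=\frac{2e^2}{\kappa_1\kappa_2}\Big(\big|\langle k_2|\hat J\hat{\tilde q}|k_2\rangle\big|^2+\big|[k_1|\hat{\tilde q}\hat J|k_1]\big|^2\Big).
$$

In the first term, $\tilde q$ can be replaced by the null vector $\tilde q+y'k_2$ with $y'=\tilde Q^2/(Q^2-\kappa_2)$. In the second it can be replaced by the null vector $\tilde q-x'k_1$ with $x'=\tilde Q^2/(Q^2+\kappa_1)$. The two terms become $\tilde Q^2\,T(\tilde q+y'k_2,y'k_2)/y'^2$ and $\tilde Q^2\,T(x'k_1,x'k_1-\tilde q)/x'^2$. Inserting Eq. (6) gives $|\mathcal M|^2=2e^2Q^2N/(\kappa_1\kappa_2)$, with

$$
\begin{aligned}
Q^2N={}&\tilde Q^2\big[U(k_1)+U(k_2)\big]+\big[(Q^2+\kappa_1)^2+(Q^2-\kappa_2)^2\big]H_0\\
&+h\big[(Q^2+\kappa_1)V(k_1)+(Q^2-\kappa_2)V(k_2)\big].
\end{aligned}
\tag{9}
$$

In the $\Lambda$ frame the photon has energy $\omega=v/2M_X$, so $N$ depends only on its direction $\mathbf n$. In the two collinear directions,

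$$
N(\mathbf n_1)=(2+c_+)T_+,\quad N(\mathbf n_2)=(2+c_-)T_-,\qquad c_+=\frac{v^2}{a(a-v)},\quad c_-=\frac{v^2}{b(b+v)} .
\tag{10}
$$

The electron mass is kept in the denominators $\kappa_i$. It also adds the known quasi-collinear terms [12]

$$
-\frac{4e^2m_e^2}{\kappa_1^2}\big(T_++c_+T_+^{\rm odd}\big)-\frac{4e^2m_e^2}{\kappa_2^2}\,T_- ,
$$

where the term with $c_+$ is due to helicity flip.

The photon phase space is $\int d^3k\,\delta(v-2k\cdot\Lambda)/[(2\pi)^32\omega]=v\langle\cdots\rangle/(16\pi^2M_X^2)$, where brackets denote the average over $\mathbf n$. Put $\kappa_i=2\omega k_i^0d_i$, so that $d_i\to1-\mathbf n\cdot\mathbf n_i$ for $m_e\to0$. Using $\langle m_e^2/\kappa_i^2\rangle=M_X^2/v^2$, the one-photon density at $v>0$ is

$$
\rho_1=\frac{\alpha}{2\pi v}\left[\Big\langle\frac{4sN}{d_1d_2}\Big\rangle-2T_+-2T_--2c_+T_+^{\rm odd}\right].
\tag{11}
$$

The Born term, the vertex correction, and photons with $v<v_0\to0$ contribute [1]

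$$
\delta(v)\,T\left[1+\beta\ln\frac{v_0}{\sqrt{ab}}+\frac\alpha\pi\delta_{VR}\right],\qquad
\delta_{VR}=\frac32L-2-\frac12\ln^2\frac ab+{\rm Li}_2(1-s)-\frac{\pi^2}{6}.
\tag{12}
$$

The mass in the dilogarithm is that of the undetected hadron, as in Eq. (50) of Ref. [1].

### C. Integration over the photon angles

The standard scalar averages are

$$
\Big\langle\frac{4s}{d_1d_2}\Big\rangle=2L,\qquad \Big\langle\frac{2}{d_{1,2}}\Big\rangle=L+\ln\frac1s\pm\ln\frac ab .
$$

By reflection symmetry, $\langle\mathbf n/(d_1d_2)\rangle$ lies in the plane of $\mathbf n_1$ and $\mathbf n_2$. Taking its products with these vectors, and using $\mathbf n\cdot\mathbf n_i=1-d_i$ and $\mathbf n_1\cdot\mathbf n_2=1-2s$, we find

$$
\Big\langle\frac{4s\,\mathbf n}{d_1d_2}\Big\rangle=(L-sg)(\mathbf n_1+\mathbf n_2)+\ln\frac ab\,(\mathbf n_1-\mathbf n_2),\qquad g=\frac{\ln(1/s)}{1-s}.
\tag{13}
$$

Any linear function of $\mathbf n$ can therefore be integrated exactly.

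To use this, extend Eq. (9) to $|\mathbf n|\le1$. The meson is kept on shell with three-momentum $-\omega\mathbf n$, and the $\kappa_i$ are kept linear in $\mathbf n$. Each derivative with respect to $\mathbf n$ then costs a relative factor $\mathcal O(v)$, uniformly in $E$. For the even part this is evident from Eq. (9). For the odd part, write the last bracket of Eq. (9) as $Q^2V(k_1+k_2)+\kappa_1V(q)+(\kappa_1-\kappa_2)V(k_2)$. Every term is $\mathcal O(E)$, because $\kappa_1-\kappa_2=2k\cdot q$.

We subtract the linear Kergin interpolant [13]:

$$
N(\mathbf n)=N(\mathbf n_1)+\mathbf G\cdot(\mathbf n-\mathbf n_1)+\Delta N,\qquad
\mathbf G=\int_0^1d\tau\,\nabla N\big(\mathbf n_1+\tau(\mathbf n_2-\mathbf n_1)\big).
$$

The difference is

$$
\Delta N=\int_0^1d\tau\,\big[\nabla N(\mathbf n_1+\tau(\mathbf n-\mathbf n_1))-\nabla N(\mathbf n_1+\tau(\mathbf n_2-\mathbf n_1))\big]\cdot(\mathbf n-\mathbf n_1).
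$$

If $C$ bounds the norm of the Hessian of $N$, it follows that

$$
|\Delta N|\le\tfrac12C\,|\mathbf n-\mathbf n_1|\,|\mathbf n-\mathbf n_2| .
\tag{14}
$$

Outside the neighborhood in which $H^{\mu\nu}$ is smooth, $\omega|\mathbf n-\mathbf n_i|$ is bounded below and $\Delta N$ is bounded. Equation (14) therefore holds on the whole sphere, with a larger constant if necessary. In relative terms, $\mathbf G=\mathcal O(v)$ and $C=\mathcal O(v^2)$.

The contribution of $\Delta N$ to Eq. (11) is $\mathcal R=\langle4s\,\Delta N/(d_1d_2)\rangle$. It has no mass singularity. With $|\mathbf n-\mathbf n_i|^2=2d_i$ and the expansion $|\mathbf n-\mathbf n_i|^{-1}=\sum_lP_l(\mathbf n\cdot\mathbf n_i)$, we obtain

$$
|\mathcal R|\le8sC\sum_{l=0}^\infty\frac{P_l(1-2s)}{2l+1}
=8sC\int_0^1\frac{d\tau}{\sqrt{(1-\tau^2)^2+4s\tau^2}}=4sC\,K(\sqrt{1-s}).
\tag{15}
$$

The last step is the substitution $\tau=\tan(\varphi/2)$. The complete elliptic integral $K$ grows only as $\frac12\ln(16/s)$.

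Equations (10), (11), and (13) now give the exact one-photon result

$$
\rho_1=\frac{\beta}{v}\,\bar T+\frac{\alpha}{2\pi v}\,\mathcal E ,
\tag{16}
$$

$$
\begin{aligned}
\mathcal E={}&2(L-1)\,(T_++T_--2\bar T)+L\,(c_+T_++c_-T_-)-2c_+T_+^{\rm odd}\\
&+\ln\frac ab\,\big[N(\mathbf n_1)-N(\mathbf n_2)\big]-sg\,\mathbf G\cdot(\mathbf n_1+\mathbf n_2)+\mathcal R .
\end{aligned}
\tag{17}
$$

Each term of $\mathcal E$ is of second order in $1/E$:

- The second difference is at most $\max|T''|$ in magnitude, which is $\mathcal O(v^2/E^2)$ by Eq. (8). This is where the choice $u=0$ is used.
- The coefficients $c_\pm$ are $\mathcal O(v^2/E^2)$.
- The two factors in the term with $\ln(a/b)$ are $\mathcal O(1/E)$ and $\mathcal O(v/E)$.
- The last two terms together are at most $2sg|\mathbf G|+4sCK$ in magnitude.

Hence, in relative terms,

$$
\mathcal E=\mathcal O\!\left(v\,\frac{L+\ln E}{E^2}\right).
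\tag{18}
$$

The factor $v$ makes $\mathcal E/v$ integrable at $v=0$.

No other assignment of an event to a single Born point improves the power $E^{-2}$. Suppose that an assignment selects the hadronic mass $W_*$, and multiply $H^{\mu\nu}$ by $[(p+\tilde q)^2-W_*^2]^2$. The new tensor is admissible and vanishes at the selected point. The coefficient of $L$ in Eq. (11), however, is at least a positive multiple of $(W_+^2-W_-^2)^2$, where $W_\pm$ are the hadronic masses at $u=\pm1$. By Eq. (7), this is generically of order $E^{-2}$.

### D. Leading logarithms to all orders

Multiple photon emission is described in the leading-logarithm approximation by the electron structure function $D$ [4,5]. For the density (5) this gives

$$
\rho_{\rm LL}=\int dx\,dy\,\frac{D(x)}{x}\,D(1/y)\,T(xk_1,yk_2)\,\delta\!\Big(v-\lambda_1-\lambda_2+\frac{s\lambda_1\lambda_2}{M_X^2}\Big).
\tag{19}
$$

The factor $1/x$ is the ratio of fluxes, and the phase-space factor $y^2$ has canceled against $d(1/y)$. The same $D$ applies to both helicity parts.

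With $\nu=\beta/2$, which reproduces the exact soft-photon exponent [14], the moments of $D$ are

$$
\int_0^1dz\,z^{j-1}D(z)=\exp\left\{\nu\Big[\frac34+\frac1{2j(j+1)}-\psi(j+1)-\gamma_E\Big]\right\}.
$$

For large $j$ they equal $e^{\nu(3/4-\gamma_E)}(j+\frac12)^{-\nu}[1+\mathcal O(j^{-2})]$. Inverting this expansion gives

$$
D(z)=\frac{e^{\nu(3/4-\gamma_E)}}{\Gamma(\nu)}\,z^{1/2}\Big(\ln\frac1z\Big)^{\nu-1}\big[1+\mathcal O((1-z)^2)\big].
$$

The cut keeps $1-x$ and $y-1$ of order $1/E$, so

$$
\frac{D(x)}{x}D(1/y)=\frac{e^{\beta(3/4-\gamma_E)}}{\Gamma(\nu)^2}\Big(\frac{\lambda_1\lambda_2}{ab}\Big)^{\nu-1}\Big[1+\frac\nu2\Big(\frac{\lambda_1}{a}-\frac{\lambda_2}{b}\Big)+\mathcal O(E^{-2})\Big].
\tag{20}
$$

By Eq. (2), $\lambda_{1,2}=\frac12v(1\pm u)[1+\mathcal O(s)]$, uniformly in $u$. The measure in Eq. (19), including the delta function, becomes $v\,du\,[1+\mathcal O(s)]/(2ab)$. Therefore

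$$
\rho_{\rm LL}=\frac{e^{\beta(3/4-\gamma_E)}}{\Gamma(1+\beta)}\,\frac\beta v\Big(\frac{v}{\sqrt{ab}}\Big)^{\beta}\int_{-1}^1du\,w(u)\Big[1+\frac{\beta v\,u}{4\sqrt{ab}}+\mathcal O(E^{-2})\Big]T(u),
\tag{21}
$$

$$
w(u)=\frac{\Gamma(\beta)}{2^{\beta-1}\Gamma(\beta/2)^2}\,(1-u^2)^{\beta/2-1}.
\tag{22}
$$

The weight $w$ is positive, even, and normalized to one. Both terms of order $1/E$ in Eq. (21) are odd in $u$: the explicit one, and $uT'(0)$. They integrate to zero. The integral thus equals $\bar T$ up to relative order $E^{-2}$, and this error vanishes with $v$. The cancellation found for one photon persists to all orders.

Matching Eq. (21) to Eqs. (12) and (16) gives the main result:

$$
\boxed{\;\rho=Z\,\frac\beta v\Big(\frac{v}{\sqrt{ab}}\Big)^{\beta}\left[\bar T+\frac{\mathcal E}{4(L-1)}\right],\qquad
Z=\frac{\exp\big(\frac\alpha\pi\delta_{VR}-\gamma_E\beta\big)}{\Gamma(1+\beta)}.\;}
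\tag{23}
$$

Expanded as a distribution in $v$, Eq. (23) reproduces the complete $\mathcal O(\alpha)$ correction at any beam energy. It contains all terms $(\alpha L)^n$ up to corrections of order $\beta^2/E^2$. Subleading logarithms, starting at $\alpha^2L$, are not complete.

Dropping $\mathcal E$ changes integrated cross sections by a relative amount $\mathcal O(\alpha(L+\ln E)/E^2)$. The hadronic amplitudes then enter only through the Born value $\bar T$.

## V. Radiative-correction results

### A. Correction factors in the projected variables

Write Eq. (23) without $\mathcal E$ as $\rho=R\,\bar T$, and drop the bars on $x$ and $y$. Let $\ell_1=xk_1$, $\ell_2=yk_2$, and $p_\eta=\ell_1-\ell_2+p-p'$. The projected point solves

$$
F_1\equiv p_\eta^2-m_\eta^2=0,\qquad F_2\equiv(1-x)a-(y-1)b=0 .
$$

At that point $2k_1\cdot p_\eta=ar$ and $2k_2\cdot p_\eta=br$. We may therefore insert $1=\int dx\,dy\,2abr\,\delta(F_1)\delta(F_2)$ in Eq. (5).

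Changing variables from $k_2$ to $\ell_2$ gives a factor $y^{-2}$. In the new variables,

$$
F_2=(1/x-1)\,2\ell_1\cdot p_\eta-(1-1/y)\,2\ell_2\cdot p_\eta ,
$$

so $|\partial F_2/\partial y|=br/y$ at fixed $\ell_2$. The remaining factor $\bar T\,\delta(F_1)$ forms the Born cross section $\sigma_0(xS)$ at beam energy $xE$, and the flux supplies a factor $x$. At fixed projected variables we obtain

$$
\sigma_{\rm obs}=\int_{v<v_{\rm cut}}dx\,\frac{2ax}{y}\,R\,\sigma_0(xS).
\tag{24}
$$

The hadronic structure functions are constant along this integral. Only the known lepton factors vary.

Let $a_0$ and $b_0$ be the Born values of $a$ and $b$ in the bin, at the nominal beam energy. In the hadronic center-of-mass frame, $\ell_1$ and $\ell_2$ are linear in $xS$ up to $\mathcal O(1/E)$. Since $1-x=\mathcal O(1/E)$, we have $2\ell_1\cdot p_\eta=xa_0$ and $2\ell_2\cdot p_\eta=xb_0$ with relative error $\mathcal O(E^{-2})$. To the same accuracy,

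$$
a=a_0,\quad b=\frac xy\,b_0,\quad |dv|=2a_0|dx|,\quad x=\frac1y=1-\frac{v}{2\sqrt{a_0b_0}} .
$$

Furthermore, $\sigma_0\propto T/S^2$. Its even part is independent of $S$ at leading order, so the replacement $S\to xS$ changes it only at $\mathcal O(E^{-2})$. Its odd part is proportional to $1/S$ and gains a factor $1/x$. Equation (24) becomes

$$
\{\delta,\ \delta_{\rm pol}\}=Z\int_0^{v_{\rm cut}}dv\,\frac\beta v\Big(\frac{v}{\sqrt{a_0b_0}}\Big)^{\beta}\Big(\frac xy\Big)^{1-\beta/2}\Big\{1,\ \frac1x\Big\}.
\tag{25}
$$

With $\xi=v_{\rm cut}/\sqrt{a_0b_0}$ and $Z$ evaluated at Born kinematics, the result is

$$
\boxed{\;\delta=Z\,\xi^{\beta}\left[1-\frac{\beta(1-\beta/2)}{1+\beta}\,\xi\right],\;}
\tag{26}
$$

$$
\boxed{\;R_A=1+\frac{\beta\,\xi}{2(1+\beta)} .\;}
\tag{27}
$$

The omitted power corrections are $\mathcal O(\alpha(L+\ln E)/E^2)$. These formulas contain no resonance structure, and Eq. (27) does not depend on the size or sign of the Born asymmetry.

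### B. Values at CLAS12 kinematics

Table I evaluates Eqs. (26) and (27) at the value of $W$ where Ref. [2] finds the largest effects.

**Table I.** Correction factors for $E=6.535$ GeV, $v_{\rm cut}=0.166$ GeV², hadronic mass 1.66 GeV, and $\phi^*=90^\circ$. The values of $s$ are at $v=0$. Our $\delta$ excludes the universal vacuum-polarization factor of a few percent. The last two columns quote Ref. [2] for the conventional binning, with intervals giving the range over $\phi^*$.

| $Q^2$ (GeV²) | $\cos\theta^*$ | $\xi$ | $s$ | $\delta$, Eq. (26) | $R_A-1$, Eq. (27) | $\delta$ [2] | $R_A$ [2] |
|---|---|---|---|---|---|---|---|
| 0.5 | −0.75 | 0.0316 | 0.005 | 0.839 | 0.0009 | 1.02–1.23 | 0.74–0.83 |
| 0.5 | +0.90 | 0.0506 | 0.014 | 0.863 | 0.0015 | 1.76 | 0.67 |
| 2.0 | −0.75 | 0.0413 | 0.037 | 0.839 | 0.0013 | 1.08–1.44 | 0.71–0.80 |
| 2.0 | +0.90 | 0.0405 | 0.036 | 0.837 | 0.0013 | 1.38 | not quoted |

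A single event shows why the two binnings differ so much. Take conventional variables $W=1.66$ GeV, $\cos\theta^*=0.9$, $\phi^*=90^\circ$, and $v=v_{\rm cut}$. The two collinear hypotheses give $W_+=1.518$ and $W_-=1.525$ GeV at $Q^2=0.5$ GeV². At $Q^2=2$ GeV² they give $1.532$ and $1.545$ GeV. The conventional binning misplaces such an event by 120–140 MeV, while the projection misplaces it by 3–7 MeV with either sign.

The size of $\mathcal E$ can be illustrated with a Lorentzian of width $\Gamma=0.15$ GeV, whose relative curvature is at most $8/\Gamma^2$. For $Q^2=2$ GeV² and a displacement $\Delta W=6.5$ MeV, the variation in $W$ contributes about $2\beta(\Delta W/\Gamma)^2\approx3\times10^{-4}$ through the first term of Eq. (17). With $C/\bar T\approx16\omega^2/\Gamma^2$, the bound (15) corresponds to about $3\times10^{-3}$. These are order-of-magnitude estimates, not bounds for a specific model. They suggest an uncertainty of a few per mille on the entries of Table I. If more accuracy is needed, Eq. (17) can be evaluated with a rough model.

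### C. Conventional variables

At fixed $W$ and fixed proton direction, $d^3p'/2p'^0=|\mathbf p'|\,dv\,d\Omega/4W$. Here $|\mathbf p'(v)|$ is the two-body momentum for masses $m_p$ and $M_X$ at total energy $W$. The observables of Ref. [2] are therefore

$$
\delta=\int_0^{\min(v_{\rm cut},v_{\max})}dv\,\frac{|\mathbf p'(v)|}{|\mathbf p'(0)|}\;Z\,\frac\beta v\Big(\frac v{\sqrt{ab}}\Big)^\beta\,
\frac{\big[\bar T+\mathcal E/(4(L-1))\big]^{\rm even}}{T^{\rm even}\big|_{v=0}},
\tag{28}
$$

and the same expression with odd parts for $\delta_{\rm pol}$. The kinematic limit is $v_{\max}=(W-m_p)^2-m_\eta^2$. Without $\mathcal E$ this is a single integral, like the leading-logarithm formula of Ref. [2]. It includes in addition the higher orders and the nonlogarithmic $\mathcal O(\alpha)$ terms, up to the remainder (18) wherever the tensor is smooth.

In Eq. (28) the whole radiative tail carries the factor $Z(v/\sqrt{ab})^\beta$. The hard term in Eq. (8) of Ref. [2] lacks this factor. At the second point of Table I the factor reaches only 0.85 at $v=v_{\rm cut}$, and the hard term supplies roughly half of $\delta=1.76$. We thus expect this value to be too large by about 0.1. This is an estimate, since we have not recomputed the EtaMAID grid.

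### D. Threshold behavior

As $W\to m_p+m_\eta$, all photons become soft. The radiator in Eq. (28) then follows from soft-photon exponentiation [14], and no expansion in $1/E$ is needed. With $\zeta=v/v_{\max}$, one has $|\mathbf p'(v)|=|\mathbf p'(0)|\sqrt{1-\zeta}$ in this limit.

The even part of $T$ tends to a constant, fixed by the $S$ wave. For an unpolarized target the odd part is $\epsilon_{\mu\nu\alpha\beta}k_1^\mu\tilde q^{\,\nu}p^\alpha p'^\beta$ times a function that stays finite at threshold. We assume that this function, an $S$–$P$ interference, does not vanish there. The odd part is then proportional to $|\mathbf p'(v)|\sin\theta^*\sin\phi^*$. Recoil changes it by $\mathcal O(v)=\mathcal O(|\mathbf p'(0)|^2)$, which is negligible. The integral $\beta\int_0^1d\zeta\,\zeta^{\beta-1}(1-\zeta)^n$, with $n=\frac12$ and $n=1$, gives

$$
\delta\simeq Z\Big(\frac{v_{\max}}{\sqrt{ab}}\Big)^\beta\frac{\Gamma(1+\beta)\Gamma(\frac32)}{\Gamma(\frac32+\beta)},\qquad
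\delta_{\rm pol}\simeq Z\Big(\frac{v_{\max}}{\sqrt{ab}}\Big)^\beta\frac1{1+\beta}.
\tag{29}
$$

Hence, in the conventional binning,

$$
R_A\to\frac{\Gamma(\frac32+\beta)}{\Gamma(\frac32)\,\Gamma(2+\beta)},
\tag{30}
$$

independently of the amplitudes, the angles, and the beam energy.

At $Q^2=0.5$ GeV², $\beta=0.0626$ and $R_A\to0.977$. If the tail is left unexponentiated, the same integrals give $R_A=1-(2\ln2-1)\beta/\delta$. With the value $\delta\approx0.635$ that Ref. [2] reports at $W=1.487$ GeV, this is $0.962$, close to the $0.957$ found there. Much of the difference from Eq. (30) is thus explained by the missing multiphoton factor.

## VI. Conclusion

The large and strongly structured radiative corrections in $\eta$ electroproduction come from binning events in variables computed from the scattered electron. The projection (3) uses the same measured momenta and removes this migration through first order in $1/E$. The correction factors are then given by Eqs. (26) and (27), with no hadronic model and no numerical integration. They include the leading logarithms to all orders and the full $\mathcal O(\alpha)$ correction up to $\mathcal O(\alpha(L+\ln E)/E^2)$. For the conventional variables, Eq. (28) supplies the multiphoton factor that is absent from the hard term of EXCLURAD, and Eq. (30) gives an analytic test for numerical codes.

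The derivation of Eq. (23) used only current conservation, boundedness, and local smoothness. It applies equally to $\pi$, $\eta'$, and kaon–hyperon production with one undetected hadron, and to polarized targets. The estimate of the remainder does not apply on a threshold cusp, and the remainder grows when $s$ or $\xi$ is not small. An application to data also requires the acceptance and the missing-mass resolution in the projected variables, together with the hadronic radiation and two-photon exchange that were omitted here.

## VII. Data and code availability

No code was run and no data were generated. The numbers above are direct evaluations of the stated formulas or are quoted from Ref. [2].
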